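\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hp}{\widehat{\pi}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Cov}{Cov}

\title{When Does a Skew-Symmetric Perturbation Improve\\
the Underdamped Langevin Sampler?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
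Duncan, N\"usken and Pavliotis perturbed the underdamped Langevin dynamics by
skew-symmetric drifts in position and momentum. For Gaussian targets and
friction $\gamma>\sqrt2$ they showed that a small, suitably tuned perturbation
lowers the asymptotic variance of quadratic observables, and they conjectured
the same for all square-integrable observables. We prove this conjecture, for
perturbations of every size and in the optimal range $\gamma\ge\sqrt2$. We also
prove a converse for general targets: a perturbation that does not commute with
the unperturbed generator increases the asymptotic variance of some smooth,
compactly supported observable. When the perturbation matrix in the position
equation is invertible, this gives a complete classification. The variance of
every observable is nonincreasing in the perturbation strength if and only if
the target is Gaussian and the parameters satisfy two matrix identities and one
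matrix inequality.
\end{abstract}

\section{Introduction and Motivation}

Many computations in Bayesian statistics and molecular simulation come down to
an expectation $\pi(f)=\int f\,\dd\pi$, where $\pi\propto e^{-V}\dd q$ is a
probability measure on $\R^d$. Markov chain Monte Carlo methods replace $\pi(f)$
by the time average $\pi_T(f)=T^{-1}\int_0^Tf(q_t)\,\dd t$ along an ergodic
process. For the stationary process, $T\operatorname{Var}\pi_T(f)\to2\sigma_f^2$,
where
\begin{equation}\label{eq:avar}
\sigma_f^2=\int_0^\infty\Cov\big(f(q_0),f(q_t)\big)\,\dd t
\end{equation}
is the \emph{asymptotic variance}. One would like to choose the process so that
$\sigma_f^2$ is small, preferably for all observables $f$ at once.

For the overdamped Langevin dynamics there is a simple way of doing so. Adding a
drift $-J\nabla V$, with $J$ skew-symmetric, preserves $\pi$ and never increases
$\sigma_f^2$, whatever $V$ and $f$ are \cite{HNW15,RS15,DLP16}. Its effect on
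the rate of convergence is studied in \cite{HHS05,LNP13}. Duncan, N\"usken and
Pavliotis \cite{DNP17} proposed the underdamped counterpart
\begin{equation}\label{eq:sde}
\begin{aligned}
\dd q_t&=M^{-1}p_t\,\dd t-\mu J_1\nabla V(q_t)\,\dd t,\\
\dd p_t&=-\nabla V(q_t)\,\dd t-\mu J_2M^{-1}p_t\,\dd t-\Gamma M^{-1}p_t\,\dd t
+\sqrt{2\Gamma}\,\dd W_t .
\end{aligned}
\end{equation}
The mass $M$ and the friction $\Gamma$ are symmetric positive definite, $J_1$
and $J_2$ are skew-symmetric, and $\mu\in\R$. (The two separate strengths used
in \cite{DNP17} can be absorbed into $J_1$ and $J_2$.) The measure
$\hp=\pi\otimes\mathcal N(0,M)$ is invariant for every $\mu$. We write
$\sigma_f^2(\mu)$ for the corresponding asymptotic variance.

For $V(q)=\frac12q\cdot Sq$, the parameters recommended in \cite{DNP17} are
\begin{equation}\label{eq:tuning}
M=S,\qquad\Gamma=\gamma S,\qquad J_2=SJ_1S .
\end{equation}
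The main theorem of \cite[Sect.~4.1]{DNP17} assumes that $\gamma>\sqrt2$, that
$f$ is a polynomial of degree at most two, and that $f$ is not invariant under
the flow $\dot q=-J_1Sq$. It states that $\partial_\mu\sigma_f^2(0)=0$ and
$\partial_\mu^2\sigma_f^2(0)<0$. The extension to all $f\in L^2(\pi)$ is
conjectured in \cite[Sect.~3]{DNP17}. That paper also computes
$\lim_{\mu\to\infty}\sigma_f^2(\mu)$ under \eqref{eq:tuning}, gives Gaussian
examples in which mistuned perturbations are harmful, and leaves the analysis of
non-Gaussian targets and of arbitrary pairs $(J_1,J_2)$ open.

Related later work includes Peskun-type orderings for processes that are
reversible up to a momentum flip \cite{AL21}, the optimisation of the friction
matrix \cite{CKLP23}, and worst-case variance bounds for the unperturbed
dynamics \cite{YWZ26}. Skew-symmetric drifts are studied for stochastic gradient
algorithms in \cite{NWWZ26} and for a planar Ornstein--Uhlenbeck process in
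\cite{Xu26}. We are not aware of an earlier proof of the conjecture, or of a
necessary condition for improvement that applies to general targets.

Our aim is to determine when \eqref{eq:sde} shares the property of the
overdamped dynamics that no observable is harmed. We prove the conjecture in a
global form (Theorem~\ref{thm:gauss}). We then show that, for any target, the
property forces the perturbation to commute with the unperturbed generator
(Theorem~\ref{thm:rigid}). In particular the target must be Gaussian in all
directions on which $J_1$ acts. For invertible $J_1$ the two results combine
into an explicit necessary and sufficient condition (Theorem~\ref{thm:class}).
For singular $J_1$ we also obtain a necessary and sufficient condition
(Theorem~\ref{thm:singular}), but it involves power spectra of the unperturbed
dynamics and is not explicit in general.

Section~\ref{sec:background} fixes the setting, and Section~\ref{sec:results}
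states the main results. Gaussian targets are treated in Section~\ref{sec:gauss}
and general targets in Section~\ref{sec:general}. Section~\ref{sec:outlook}
lists open questions. The two appendices contain the resolvent estimates and the
asymptotic expansions.

\section{Background and Preliminaries}\label{sec:background}

Throughout, we work under the hypothesis used in \cite{DNP17}.

\begin{assumption}\label{ass}
The potential $V$ is smooth, its Hessian $H=\nabla^2V$ is bounded, and $\pi$
satisfies a Poincar\'e inequality.
\end{assumption}

The Poincar\'e inequality implies that $\pi$ has moments of all orders
\cite[Sect.~4.4]{BGL14}. Moreover, $V(q)\to\infty$ as $|q|\to\infty$. Indeed,
$V\le V(q)+\frac12\sup\|H\|$ on half of the unit ball around $q$, and $e^{-V}$
is integrable.

The change of variables $(q,p)\mapsto(M^{1/2}q,M^{-1/2}p)$ reduces
\eqref{eq:sde} to $M=I$. It replaces $J_1$ by $M^{1/2}J_1M^{1/2}$, and each
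matrix $X\in\{J_2,\Gamma,H\}$ by $M^{-1/2}XM^{-1/2}$. \emph{We take $M=I$ in all
proofs.} The generator is then $\cL_\mu=\cL_0+\mu\cA$, where
\[
\cL_0=p\cdot\nabla_q-\nabla V\cdot\nabla_p-\Gamma p\cdot\nabla_p+\Gamma:\nabla_p^2,
\qquad \cA=b\cdot\nabla_q-J_2p\cdot\nabla_p,\qquad b=-J_1\nabla V .
\]
The flow of $b$ preserves $V$ and $\pi$. We write $\langle\cdot,\cdot\rangle$
and $\|\cdot\|$ for the inner product and norm of $L^2(\hp)$, and
$Pg(q,p)=g(q,-p)$ for the momentum flip. Observables are real functions of $q$.

The operator $\cL_\mu$ is hypoelliptic, and for $g$ of mean zero
\begin{equation}\label{eq:hypo}
\|e^{t\cL_\mu}g\|_{H^1(\hp)}\le Ke^{-\lambda_0t}\|g\|,\qquad t\ge1,
\end{equation}
with constants $K,\lambda_0>0$. This is proved in \cite[Appendix~B]{DNP17} from
\cite[Theorems~24 and~A.12]{Vil09}. The constants in those theorems depend on
$\mu$ only through bounds on the matrices $\mu J_2$ and $\mu HJ_1$ that appear
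in the commutators. They are therefore uniform for $\mu$ in bounded sets. We set
\[
R_\mu g=\int_0^\infty e^{t\cL_\mu}\big(g-\hp(g)\big)\,\dd t,
\qquad\text{so that}\qquad \sigma_f^2(\mu)=\langle f,R_\mu f\rangle .
\]
Let $\|g\|_{1,4}=\|g\|_{L^4(\hp)}+\|\nabla g\|_{L^4(\hp)}$. The following lemma
is proved in Appendix~\ref{app:resolvent}.

\begin{lemma}\label{lem:resolvent}
\begin{enumerate}
\item[(a)] The operators $R_\mu$ are bounded on $L^2(\hp)$, locally uniformly in
$\mu$, and $R_\mu^*=PR_{-\mu}P$. If $h$ and the distribution $\cL_\mu h$ belong
to $L^2(\hp)$, then $h$ is in the domain of the generator, and so
$-R_\mu\cL_\mu h=h-\hp(h)$.
\item[(b)] If $g$ is smooth and $g,\nabla g$ grow at most polynomially, then
$\|\cA R_0g\|\lesssim\|g\|_{1,4}$.
\item[(c)] If $f\in C_c^\infty(\R^d)$ and $\chi=R_0f$, then $\hp(\cA\chi)=0$ and
\begin{equation}\label{eq:difference}
\sigma_f^2(\mu)-\sigma_f^2(0)=-\mu^2\langle P\cA\chi,R_\mu\cA\chi\rangle .
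\end{equation}
\end{enumerate}
\end{lemma}

\section{Perturbation of Underdamped Langevin Dynamics}\label{sec:results}

\subsection{Main results}

Two conditions govern the behaviour of \eqref{eq:sde}. The first is
\begin{equation}\tag{C}\label{C}
MJ_1\nabla^2V(q)=J_2\quad\text{for all }q,\qquad
\Gamma M^{-1}J_2=J_2M^{-1}\Gamma .
\end{equation}
The second applies to a Gaussian target with precision matrix $S$, and is an
inequality between symmetric matrices:
\begin{equation}\tag{F}\label{F}
\Gamma\succeq S\Gamma^{-1}M+M\Gamma^{-1}S .
\end{equation}
Under \eqref{eq:tuning}, condition \eqref{C} holds and \eqref{F} reads
$\gamma\ge\sqrt2$.

\begin{theorem}\label{thm:gauss}
Let $V(q)=\frac12q\cdot Sq$, assume \eqref{C} and \eqref{F}, and let
$f\in L^2(\pi)$. If $f$ is invariant under the flow $\dot q=-J_1Sq$, then
$\sigma_f^2(\mu)$ is constant. Otherwise the following holds.
\begin{enumerate}
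\item[(a)] The function $\sigma_f^2$ is even and of class $C^1$. It satisfies
$\partial_\mu\sigma_f^2(0)=0$, and $\partial_\mu\sigma_f^2(\mu)<0$ for all
$\mu>0$.
\item[(b)] Suppose that \eqref{F} is strict, and let $f_m$ be the component of
$f$ in the Hermite space of degree $m$. If
$\sum_{m\ge1}m^{-3/2}\|\cA f_m\|^2<\infty$, then $\sigma_f^2$ is of class $C^2$
and $\partial_\mu^2\sigma_f^2(0)<0$. If the series diverges, then
$(\sigma_f^2(\mu)-\sigma_f^2(0))/\mu^2\to-\infty$ as $\mu\to0$.
\end{enumerate}
\end{theorem}

The series converges for all $f\in H^1(\pi)$, but not for all $f\in L^2(\pi)$.
Thus the conjecture of \cite{DNP17} is true, provided that the second derivative
is allowed to equal $-\infty$. The threshold for the friction cannot be lowered.

\begin{corollary}\label{cor:tuned}
Let $V(q)=\frac12q\cdot Sq$, assume \eqref{eq:tuning}, and let $J_1\ne0$. Then
$\sigma_f^2(\mu)\le\sigma_f^2(0)$ for all $f\in L^2(\pi)$ and all $\mu\in\R$ if
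and only if $\gamma\ge\sqrt2$.
\end{corollary}

The next theorem holds for every target and every choice of the parameters.

\begin{theorem}\label{thm:rigid}
Suppose that \eqref{C} fails. Then for every $\mu_0>0$ there are
$f\in C_c^\infty(\R^d)$ and $c>0$ such that
\[
\sigma_f^2(\mu)\ge\sigma_f^2(0)+c\mu^2\qquad\text{for all }|\mu|\le\mu_0 .
\]
\end{theorem}

So \eqref{C} is necessary even if one asks for improvement at a single value
$\mu\neq0$, or only to second order at $\mu=0$.

\begin{theorem}\label{thm:class}
Let $J_1$ be invertible. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $f\in L^2(\pi)$, $\sigma_f^2(\mu)$ is nonincreasing in
$|\mu|$.
\item[(ii)] For every smooth Lipschitz $f$, $\sigma_f^2$ has a local maximum at
$\mu=0$.
\item[(iii)] The target is Gaussian, and its precision matrix $S$ satisfies
\[
J_2=MJ_1S,\qquad\Gamma M^{-1}J_2=J_2M^{-1}\Gamma,\qquad
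\Gamma\succeq S\Gamma^{-1}M+M\Gamma^{-1}S .
\]
\end{enumerate}
\end{theorem}

The version for singular $J_1$ is Theorem~\ref{thm:singular} below.

\subsection{Commuting perturbations}\label{sec:commuting}

For $M=I$, condition \eqref{C} says that $J_1H\equiv J_2$ and $[\Gamma,J_2]=0$.
Assume the first identity, write $J=J_2$, and place the origin at a minimiser of
$V$. Then $b(q)=-Jq$, so
\begin{equation}\label{eq:rotation}
\cA=-Jq\cdot\nabla_q-Jp\cdot\nabla_p,\qquad V(e^{\theta J}q)=V(q).
\end{equation}
If also $[\Gamma,J]=0$, then $(e^{\mu tJ}q_t,e^{\mu tJ}p_t)$ solves the
unperturbed equation, driven by the Brownian motion $\int_0^te^{\mu sJ}\dd W_s$.

\begin{remark}
Condition \eqref{C} is equivalent to $[\cA,\cL_0]=0$. One direction follows from
\eqref{eq:rotation}. For the other, note that $[\cA,\cL_0]q=(J_1H-J_2)p$, and
that $[\cA,\cL_0]p=[\Gamma,J_2]p$ once the first expression vanishes. The
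commutation was observed under \eqref{eq:tuning} in \cite[Sect.~4.3]{DNP17}.
Theorem~\ref{thm:rigid} shows that it cannot be dispensed with.
\end{remark}

Define $T_t$ on $L^2(\pi)$ by
$\langle g,T_th\rangle=\mathbb E[\overline{g(q_0)}h(q_t)]$, for the stationary
\emph{unperturbed} process. This operator is self-adjoint because
$\cL_0^*=P\cL_0P$. The \emph{power spectrum} of a mean-zero function $g$ is
\[
\Psi_g(x)=\int_0^\infty\langle g,T_tg\rangle\cos(xt)\,\dd t .
\]
Under \eqref{C}, the unitary group $U_\theta f(q)=f(e^{-\theta J}q)$ commutes
with $T_t$. It has pure point spectrum, since the closure of $\{e^{\theta J}\}$
is a torus. For an observable of mean zero, write $f=\sum_\omega f_\omega$ with
$U_\theta f_\omega=e^{i\omega\theta}f_\omega$. The covariance in \eqref{eq:avar}
is real and equals $\langle f,T_tU_{\mu t}f\rangle$. Hence
\begin{equation}\label{eq:spectral}
\sigma_f^2(\mu)=\sum_\omega\Psi_{f_\omega}(\mu\omega).
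\end{equation}

\section{Sampling from a Gaussian Distribution}\label{sec:gauss}

Let $V(q)=\frac12q\cdot Sq$ and assume \eqref{C}. By \eqref{eq:spectral}, we
have to show that all power spectra decrease on $[0,\infty)$. We check this
directly for linear observables, and then pass to higher degrees by convolution.

\subsection{Linear observables}

Let $C(t)=S^{1/2}\,\mathbb E[q_tq_0^T]\,S^{1/2}$ for the stationary unperturbed
process, which solves $\ddot q+\Gamma\dot q+Sq=\sqrt{2\Gamma}\,\dot W$. Put
$Z=S-x^2+ix\Gamma$. The Fourier transform of $\mathbb E[q_tq_0^T]$ is
$2Z^{-1}\Gamma(Z^*)^{-1}=2D(x)^{-1}$, where
\[
D(x)=Z^*\Gamma^{-1}Z=S\Gamma^{-1}S+x^2\,\Xi+x^4\,\Gamma^{-1},\qquad
\Xi=\Gamma-S\Gamma^{-1}-\Gamma^{-1}S .
\]
The matrix $D(x)$ is real, symmetric and even in $x$. Therefore $C(t)$ is
symmetric, and
\begin{equation}\label{eq:Fx}
\begin{aligned}
F(x)&:=\int_0^\infty C(t)\cos(xt)\,\dd t=S^{1/2}D(x)^{-1}S^{1/2},\\
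F''(0)&=-2S^{1/2}D(0)^{-1}\,\Xi\,D(0)^{-1}S^{1/2}.
\end{aligned}
\end{equation}
Condition \eqref{F} is $\Xi\succeq0$. It gives $D'(x)\succ0$, and hence
$F'(x)\prec0$, for all $x>0$. Fourier inversion and an integration by parts then
yield
\begin{equation}\label{eq:khinchin}
C(t)=\int_0^\infty\frac{\sin at}{at}\,\rho(a)\,\dd a,\qquad
\rho(a)=-\frac2\pi\,aF'(a)\succ0,\qquad\int_0^\infty\rho(a)\,\dd a=I .
\end{equation}

Whether or not \eqref{F} holds, the observable $f(q)=l\cdot S^{1/2}q$ has
covariance $l\cdot C(t)e^{\mu tJ}l$, and $C(t)$ commutes with $J$. Consequently
$\sigma_f^2$ is even and
\begin{equation}\label{eq:linear}
\partial_\mu^2\sigma_f^2(0)=Jl\cdot F''(0)Jl .
\end{equation}
Under \eqref{eq:tuning} the reduced matrices are $S=I$ and $\Gamma=\gamma I$,
and \eqref{eq:linear} equals $(4\gamma-2\gamma^3)|Jl|^2$, as in
\cite[Sect.~4.1]{DNP17}.

\subsection{General observables}

As in \cite[Sect.~4.3]{DNP17}, we decompose into Hermite spaces. Identify the
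Hermite space of degree $m$ in the variable $S^{1/2}q$ with the symmetric
tensors in $(\mathbb C^d)^{\otimes m}$. By Mehler's formula
\cite[Chapter~4]{Jan97}, $T_t$ acts on this space as $C(t)^{\otimes m}$. The
group $U_\theta$ acts as $(e^{\theta J})^{\otimes m}$, so its frequencies
satisfy $|\omega|\le m\|J\|$.

Consider a strongly continuous family $B(t)$ of self-adjoint operators on a
Hilbert space, with exponentially decaying norm. Let
$\Psi^B_g(x)=\int_0^\infty\langle g,B(t)g\rangle\cos(xt)\,\dd t$. We call $B$
\emph{unimodal} if $(\Psi_g^B)'\le0$ on $(0,\infty)$ for all $g$, and
\emph{strictly unimodal} if the inequality is strict for all $g\neq0$.

Formula \eqref{eq:khinchin} is a matrix form of Khinchin's representation of
unimodal densities. The next lemma adapts Wintner's theorem that convolution
preserves symmetric unimodality; see \cite[Chapter~1]{DJ88} for both.

\begin{lemma}\label{lem:wintner}
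Assume \eqref{F}. If $B$ is unimodal, then so is $C\otimes B$. If $B$ is
strictly unimodal, then so is $C\otimes B$, and
$(\Psi_g^{C\otimes B})''(0)<0$ for all $g\ne0$.
\end{lemma}

\begin{proof}
Put $\psi_a=\Psi_g^{\rho(a)\otimes B}$. Diagonalising $\rho(a)\succ0$ shows that
$\psi_a$ is a finite positive combination of functions $\Psi_h^B$, where not all
$h$ vanish if $g\ne0$. So $\psi_a$ is even and inherits the sign of the
derivative. Insert \eqref{eq:khinchin} and use
$2\sin(at)\sin(xt)=\cos((x-a)t)-\cos((x+a)t)$. This gives
\[
(\Psi_g^{C\otimes B})'(x)=\int_0^\infty\frac{\psi_a(x+a)-\psi_a(|x-a|)}{2a}\,\dd a,
\qquad
(\Psi_g^{C\otimes B})''(0)=\int_0^\infty\frac{\psi_a'(a)}{a}\,\dd a .
\]
Fubini's theorem applies because $\int_0^\infty\|\rho(a)\|\,\dd a\le d$. Both
claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
We may assume $\pi(f)=0$. Decomposing by degree and frequency,
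\eqref{eq:spectral} becomes
\begin{equation}\label{eq:series}
\sigma_f^2(\mu)=\sum_{m\ge1}\sum_\omega\Psi_{f_{m,\omega}}(\mu\omega).
\end{equation}
The function $f$ is invariant exactly when only the terms with $\omega=0$ are
present, and then $\sigma_f^2$ is constant.

Near $t=0$ we have $C(t)=I-\frac12t^2S+O(t^3)$. Formula \eqref{eq:khinchin}
gives $\|C(t)\|<1$ for $t>0$, and $C$ decays exponentially. Hence
$\|C(t)\|\le e^{-c\min(t,t^2)}$ for some $c>0$. For $g$ of degree $m$ it follows
that
\begin{equation}\label{eq:derivs}
\sup_x|\Psi_g^{(j)}(x)|\le\|g\|^2\int_0^\infty t^j\|C(t)\|^m\,\dd t
\lesssim m^{-(j+1)/2}\|g\|^2,\qquad j=0,1,2 .
\end{equation}
Since $|\omega|\le m\|J\|$, the series \eqref{eq:series} and its termwise
derivative converge uniformly. The family $C$ is strictly unimodal, and by
Lemma~\ref{lem:wintner} so is every $C^{\otimes m}$. This proves (a).

Now let $\Xi\succ0$. We claim that, uniformly in $m\ge1$ and in $g$ of degree
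$m$,
\begin{equation}\label{eq:lower}
-\Psi_g''(0)=\int_0^\infty t^2\langle g,C(t)^{\otimes m}g\rangle\,\dd t
\gtrsim m^{-3/2}\|g\|^2 .
\end{equation}
For each fixed $m$, the left side is a positive definite form on a
finite-dimensional space. This follows from \eqref{eq:Fx} if $m=1$, and from
Lemma~\ref{lem:wintner} if $m\ge2$. For large $m$, choose $t_0>0$ such that
$C(t)\succeq(1-\|S\|t^2)I\succ0$ on $[0,t_0]$. This interval contributes at
least a constant times $m^{-3/2}\|g\|^2$, while the rest of the integral is
exponentially small in $m$. So \eqref{eq:lower} holds.

Note that $\|\cA f_m\|^2=\sum_\omega\omega^2\|f_{m,\omega}\|^2$. If the series
in (b) converges, then \eqref{eq:derivs} allows a second termwise
differentiation, and \eqref{eq:lower} gives the sign. If it diverges, apply
Fatou's lemma to the nonnegative terms
$(\Psi_{f_{m,\omega}}(0)-\Psi_{f_{m,\omega}}(\mu\omega))/\mu^2$ and use
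\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tuned}]
Sufficiency is Theorem~\ref{thm:gauss}. If $\gamma<\sqrt2$, then
\eqref{eq:linear} is positive whenever $Jl\ne0$.
\end{proof}

\begin{remark}
Under \eqref{eq:tuning}, $C(t)$ is a multiple of the identity, so
$C(t)^{\otimes m}\succeq0$ for even $m$. By \eqref{eq:series}, observables with
$f(-q)=f(q)$ therefore satisfy $\sigma_f^2(\mu)\le\sigma_f^2(0)$ for all $\mu$
and all $\gamma>0$.
\end{remark}

\section{Sampling from a General Distribution}\label{sec:general}

We now prove Theorem~\ref{thm:rigid}. The test observables oscillate rapidly
across the orbits of $b$, so the drift $\mu b$ does not average them out. Put
\[
N(q)=J_2-H(q)J_1 .
\]
The first identity in \eqref{C} is equivalent to $N\equiv0$.

\subsection{Oscillatory observables}

A \emph{phase} is a smooth real function $\varphi$ on an open set
$O\subset\R^d$ such that $\nabla\varphi\ne0$ and $b\cdot\nabla\varphi=0$ on $O$.
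We associate with it
\[
r=|\nabla\varphi|,\qquad n=\nabla\varphi/r,\qquad v=Nn-(n\cdot Nn)\,n .
\]
Let $\kappa=\int_0^\infty e^{-s^2/2}\dd s=1.2533\ldots$. The following two
propositions are proved in Appendix~\ref{app:oscillatory}.

\begin{proposition}\label{prop:first}
Let $\varphi$ be a phase, let $\phi\in C_c^\infty(O)$ be real, and put
$f_\eps=r\phi\cos(\varphi/\eps)$. Then, uniformly in $0<|\mu|\le\mu_0$,
\[
\lim_{\eps\to0}\frac{\sigma_{f_\eps}^2(\mu)-\sigma_{f_\eps}^2(0)}{\mu^2\eps^3}
=\frac{\kappa}{16}\int\frac{\phi^2|v|^2-4(b\cdot\nabla\phi)^2}{r}\,\dd\pi .
\]
\end{proposition}

\begin{proposition}\label{prop:second}
Suppose that $N\equiv0$ and $[J_2,\Gamma]\ne0$. Then there are
$f_\eps\in C_c^\infty(\R^d)$ such that
$(\sigma_{f_\eps}^2(\mu)-\sigma_{f_\eps}^2(0))/(\mu^2\eps^5)$ converges to a
positive constant as $\eps\to0$, uniformly in $0<|\mu|\le\mu_0$.
\end{proposition}

\subsection{Rigidity}

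Suppose that the conclusion of Theorem~\ref{thm:rigid} fails for some $\mu_0$.
By Proposition~\ref{prop:first},
\begin{equation}\label{eq:hardy}
\int\frac{\phi^2|v|^2}{r}\,\dd\pi\le4\int\frac{(b\cdot\nabla\phi)^2}{r}\,\dd\pi
\qquad\text{for all phases and all }\phi\in C_c^\infty(O).
\end{equation}
We first turn this inequality into a pointwise condition.

\begin{lemma}\label{lem:eigen}
Assume \eqref{eq:hardy}.
\begin{enumerate}
\item[(a)] If $b$ vanishes on a nonempty open set, then $J_2=0$, and $N=0$ on
that set.
\item[(b)] If $b(q)\ne0$, then there is $\lambda(q)\in\R$ such that
$N(q)\xi=\lambda(q)\xi$ for all $\xi\perp b(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On such a set $HJ_1=0$, so $N=J_2$. Every function $\xi\cdot q$ with
$\xi\ne0$ is a phase there, and the right side of \eqref{eq:hardy} vanishes.
Hence $J_2\xi\in\R\xi$ for all $\xi$, which forces $J_2=0$.

(b) By continuity and linearity, it suffices to prove $N(q_0)\xi\in\R\xi$ for a
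dense set of points $q_0\in\{b\ne0\}$ and a dense set of $\xi\perp b(q_0)$. Let
$\Phi_t$ be the flow of $b$. Since $V$ is proper, Sard's theorem shows that the
points of $\{b\neq0\}$ on regular level sets of $V$ form a dense open subset.
Each of them is a limit of nonperiodic points of this subset, or is interior to
the set of periodic points. In both cases we use the coordinates
\[
(t,z)\mapsto\Phi_t(q_0+z),\qquad z\perp b(q_0),\quad|z|<\delta,
\]
and the phase $\varphi=\xi\cdot z$, for which $\nabla\varphi(q_0)=\xi$. As
$\Phi_t$ preserves $\pi$, the density of $\pi$ in these coordinates does not
depend on $t$.

\emph{Nonperiodic points.} Let $q_0$ be nonperiodic and lie on a regular level
set. For any $T$, the coordinates are valid for $|t|<T$ if $\delta$ is small.
Along the orbit of $q_0$ we have
$\nabla\varphi=\xi(t):=\mathrm D\Phi_t(q_0)^{-T}\xi$. Take
$\phi=\eta(t)\zeta(z)$ in \eqref{eq:hardy} and let $\zeta^2$ concentrate at $0$.
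We obtain
\begin{equation}\label{eq:orbit}
\int_\R\frac{\eta^2|v|^2}{|\xi(t)|}\,\dd t\le4\int_\R\frac{\dot\eta^2}{|\xi(t)|}\,\dd t
\qquad\text{for all }\eta\in C_c^\infty(\R).
\end{equation}
The vectors $\xi\perp b(q_0)$ with $\int_0^\infty|\xi(t)|\,\dd t<\infty$ form a
linear subspace. This subspace does not contain $\xi=\nabla V(q_0)$, because
then $\xi(t)=\nabla V(\Phi_tq_0)$, which is bounded away from zero on the
compact regular level set. The same holds for negative times. So, for a dense
set of $\xi$, the new time $\tau=\int_0^t|\xi(s)|\,\dd s$ ranges over all of
$\R$. The right side of \eqref{eq:orbit} equals
$4\int_\R(\partial_\tau\eta)^2\dd\tau$, and this can be made arbitrarily small
with $\eta=1$ on $[-1,1]$. Hence $v(q_0)=0$.

\emph{Open sets of periodic points.} On such a set the minimal period is finite
and lower semicontinuous. By Baire's theorem it is continuous on a dense subset.
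Let $q_0$ be a point of continuity. For small $z$, the minimal period of $q_0+z$
is close to that of $q_0$. By transversality it is therefore the first return
time to the disc $\{q_0+z\}$, and the return map is the identity. Thus, for
small $\delta$, the coordinate $z$ is a well-defined smooth function on the tube
$O$ formed by the orbits through the disc. We may take $\phi=\zeta(z)$. The
right side of \eqref{eq:hardy} then vanishes, and again $v(q_0)=0$.
\end{proof}

\begin{lemma}\label{lem:high}
Assume \eqref{eq:hardy} and $d\ge3$. Then $N\equiv0$.
\end{lemma}

\begin{proof}
Write $y=\nabla V$, and note that $y\perp b$.

\emph{Step 1: $\lambda=0$.} If $J_1$ is singular, take $0\ne\xi\in\ker J_1$.
Then $\xi\perp b$ and $J_2\xi=N\xi=\lambda\xi$, so $\lambda=0$. Now let $J_1$ be
invertible. The matrix $J_1(N-\lambda I)$ has rank at most one. Subtracting its
transpose, and using that $J_1HJ_1$ is symmetric, we see that
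$[J_1,J_2]-2\lambda J_1$ has rank at most $2<d$. So $\lambda(q)$ is a root of a
fixed nonzero polynomial. Since $\lambda=y\cdot Ny/|y|^2$ is continuous on
$\{b\ne0\}$, it is constant along orbits. Along an orbit,
\[
\frac{\dd}{\dd t}|y|^2=-2\,y\cdot HJ_1y=2\,y\cdot Ny=2\lambda|y|^2 .
\]
The orbit stays in a compact set for all $t\in\R$, so $\lambda=0$.

Together with Lemma~\ref{lem:eigen}(a) and continuity, this gives
\begin{equation}\label{eq:Ny}
Ny=0,\qquad\text{that is,}\qquad HJ_1y=J_2y\qquad\text{on }\R^d .
\end{equation}

\emph{Step 2: $J_1$ and $J_2$ commute.} Let $\Sigma=\int yy^T\dd\pi$, which is
positive definite because $V$ is proper. By \eqref{eq:Ny},
$(b\cdot\nabla)(yq^T)=-J_2yq^T+yy^TJ_1$. The left side has mean zero under
$\pi$, and $\int yq^T\dd\pi=I$. Hence $J_2=\Sigma J_1$. As $J_2$ is
skew-symmetric, $\Sigma$ commutes with $J_1$, and so does $J_2$.

\emph{Step 3: conclusion.} Differentiating \eqref{eq:Ny}, and using the symmetry
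of the third derivatives of $V$, gives $NH=(J_1y\cdot\nabla)H$. So $NH$ is
symmetric, that is, $NH=HN^T$ with $N^T=J_1H-J_2$. Apply both sides to $J_1y$
and use \eqref{eq:Ny} again:
\[
NJ_2y=H[J_1,J_2]y=0 .
\]
Where $b\ne0$ we have $J_2y\cdot J_1y=J_1y\cdot\Sigma J_1y>0$, so $J_2y$ and
$b^\perp$ span $\R^d$. Hence $N=0$ on $\{b\ne0\}$. By Lemma~\ref{lem:eigen}(a)
and continuity, $N=0$ everywhere.
\end{proof}

In the plane, Lemma~\ref{lem:eigen} gives only one scalar equation, which turns
out to be the level set formulation of the curve shortening flow. We use the
following theorem of Daskalopoulos, Hamilton and Sesum
\cite[Theorem~1.1]{DHS10}. \emph{A family of closed, embedded, convex plane
curves that moves by curvature for $t\in(-\infty,0)$ and shrinks to a point at
$t=0$ consists either of circles of radius $\sqrt{-2t}$ or of Angenent ovals.}
The ovals have bounded width.

\begin{lemma}\label{lem:plane}
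Assume \eqref{eq:hardy} and $d=2$. Then $N\equiv0$.
\end{lemma}

\begin{proof}
The case $J_1=0$ is covered by Lemma~\ref{lem:eigen}(a). Otherwise
$J_2=\alpha J_1$ for some $\alpha\in\R$. Lemma~\ref{lem:eigen}(b) gives
$J_1\nabla V\cdot N\nabla V=0$, which means that
\begin{equation}\label{eq:csf}
e\cdot He=\alpha\qquad\text{whenever }\nabla V\ne0,\quad e\perp\nabla V,\quad|e|=1 .
\end{equation}
So the level curves have curvature $\alpha/|\nabla V|$. At the point of a
regular sublevel set farthest from the origin the curvature is positive, and
therefore $\alpha>0$. By Lemma~\ref{lem:eigen}(a), the critical set of $V$ has
empty interior.

Let $q_0$ be a critical point and $H_0=H(q_0)$. Since $q_0$ is a limit of
noncritical points, \eqref{eq:csf} shows that $H_0\ne0$. If $H_0x\ne0$, then
$\nabla V(q_0+tx)=tH_0x+o(t)$, so $e\cdot H_0e=\alpha$ for unit vectors
$e\perp H_0x$. This excludes rank one, since $e$ would lie in $\ker H_0$. Hence
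$H_0$ is invertible, every unit vector $e$ occurs, and $H_0=\alpha I$.

All critical points are thus nondegenerate minima. As $V$ is proper, their
basins under the gradient flow partition $\R^2$ into open sets, so there is
exactly one critical point $q_0$. The sets $\{V=V(q_0)-\alpha t\}$, $t<0$, are
therefore closed embedded curves of positive curvature. They move inwards with
speed $\alpha/|\nabla V|$, which is their curvature. Their interiors exhaust the
plane, so they are not Angenent ovals. They are therefore circles of radius
$\sqrt{-2t}$ around $q_0$. Thus $V=V(q_0)+\frac\alpha2|q-q_0|^2$, and $N\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
For $d=1$ we have $J_1=J_2=0$, and \eqref{C} holds. For $d\ge2$, if the
conclusion fails for some $\mu_0$, then \eqref{eq:hardy} holds.
Lemmas~\ref{lem:high} and~\ref{lem:plane} give $N\equiv0$, and
Proposition~\ref{prop:second} then gives $[J_2,\Gamma]=0$. So \eqref{C} holds.
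\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Clearly (i) implies (ii), and (iii) implies (i) by Theorem~\ref{thm:gauss}.
Assume (ii). Theorem~\ref{thm:rigid} gives \eqref{C}, so $H=J_1^{-1}J_2$ is
constant and $\pi$ is Gaussian. As $J=J_2$ is invertible, \eqref{eq:linear}
gives $F''(0)\preceq0$. By \eqref{eq:Fx}, this is \eqref{F}.
\end{proof}

Now let $J_1$ be arbitrary, with $M=I$. Let $E$ be the range of $J_1$, and write
$q=(q',q'')\in E\oplus E^\perp$. Under \eqref{C} we have $HJ_1=J_1H=J_2$. So
$H(q)$ preserves $E$ and $E^\perp$, and its restriction to $E$ is a constant
matrix $S$. With the origin at a minimiser of $V$,
\begin{equation}\label{eq:split}
V(q)=\tfrac12q'\cdot Sq'+V_2(q''),\qquad S\succ0 .
\end{equation}
The matrix $J=J_2$ has range $E$ and kernel $E^\perp$, and $\Gamma$ preserves
both. Hence the dynamics splits into a Gaussian part and an independent part on
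which the perturbation does not act.

\begin{theorem}\label{thm:singular}
Let $M=I$ and let $J_1$ be arbitrary. Then $\sigma_f^2(\mu)$ is nonincreasing in
$|\mu|$ for all $f\in L^2(\pi)$ if and only if both of the following hold:
\begin{enumerate}
\item[(a)] condition \eqref{C} is satisfied, so that $V$ has the form
\eqref{eq:split};
\item[(b)] $\Psi_g$ is nonincreasing on $[0,\infty)$ for every $g\in L^2(\pi)$
of the form $g(q)=q'\cdot h(q'')$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (a) is necessary by Theorem~\ref{thm:rigid}, so assume it. A real $g$
as in (b) is a finite sum of components $g_\omega$ with $\omega\ne0$ and
$g_{-\omega}=\overline{g_\omega}$, and $\Psi_g=\sum_\omega\Psi_{g_\omega}$. By
\eqref{eq:spectral}, the observable $g_\omega+g_{-\omega}$ has asymptotic
variance $2\Psi_{g_\omega}(\mu\omega)$. So (b) is necessary.

Conversely, assume (b). Taking $h$ constant and using \eqref{eq:Fx} gives
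\eqref{F} on $E$. On functions of Hermite degree $m$ in $q'$, the operator $T_t$
acts as $C(t)^{\otimes m}\otimes T_t''$, where $T_t''$ is the corresponding
operator for $V_2$. Condition (b) says that $C\otimes T''$ is unimodal. By
Lemma~\ref{lem:wintner}, so is $C^{\otimes m}\otimes T''$ for all $m\ge1$.
Functions of degree zero in $q'$ have frequency $\omega=0$. The claim now follows
from \eqref{eq:spectral}.
\end{proof}

\subsection{Large perturbations}

The observables in the proof of Theorem~\ref{thm:rigid} oscillate rapidly, and
their loss is small. The next result shows that the loss can be unbounded for
a very simple observable. In particular, the finite limit of
$\sigma_f^2(\mu)$ found in \cite[Sect.~4.3]{DNP17} does not persist for
non-Gaussian targets.

\begin{proposition}\label{prop:radial}
Let $M=I$, $J_1^2=-I$, $J_2=\alpha J_1$ and $V(q)=w(|q|^2/2)$, where
$w'\not\equiv\alpha$. Then for $f(q)=|q|^2$ there is $c>0$ such that
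$\sigma_f^2(\mu)\ge c\mu^2$ for all $\mu$.
\end{proposition}

\begin{proof}
Let $\mu\neq0$. Choose $\zeta\in C_c^\infty(0,\infty)$ such that
$\eta=\zeta^2(\alpha-w')$ is not identically zero, and let $g$ be a primitive of
$\eta(\alpha-w')$. We evaluate these functions at $|q|^2/2$. Since $g$ is
bounded, nondecreasing and not constant, $\Cov_\pi(f,g)>0$. Put
$\psi=\eta\,p\cdot J_1q$. Then
\[
\cA g=0,\qquad\cA\psi=\eta\,(w'-\alpha)\,p\cdot q=\cL_0^*g .
\]
As $\cL_\mu^*=\cL_0^*-\mu\cA$, it follows that
$\cL_\mu^*(g+\psi/\mu)=\cL_0^*\psi/\mu$. The conditional mean of $\cL_0^*\psi$
given $q$ is $-\nabla\cdot(\eta J_1q)+\eta\nabla V\cdot J_1q=0$. Let
$\chi=R_\mu f$. The Gaussian Poincar\'e inequality in $p$ gives
\[
|\mu|\Cov_\pi(f,g)=|\langle\chi,\cL_0^*\psi\rangle|
\le\|\cL_0^*\psi\|\,\|\nabla_p\chi\| .
\]
The claim follows from the identity
$\sigma_f^2(\mu)=\|\Gamma^{1/2}\nabla_p\chi\|^2$, see \cite[Sect.~2.3]{DNP17}.
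\end{proof}

\section{Outlook and Future Work}\label{sec:outlook}

In the overdamped case a skew-symmetric drift is harmless for every target. For
\eqref{eq:sde} this is true only when the perturbation is a rotational symmetry
of a Gaussian factor of the target, and the friction on that factor is large
enough. This does not contradict the gains reported for diffusion bridges in
\cite[Sect.~5]{DNP17}, which concern particular observables. It does show that,
for such targets, any guarantee of improvement must restrict the observable.

Two questions remain. First, we have not made condition (b) of
Theorem~\ref{thm:singular} explicit for singular $J_1$. It requires \eqref{F} on
$E$, and for Gaussian targets it follows from \eqref{F} on $\R^d$. We do not
know whether it holds for every $V_2$ with bounded Hessian once the friction is
large. Second, for a nearly Gaussian target it would be useful to have a bound
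on $\sup_f\sigma_f^2(\mu)/\sigma_f^2(0)$ in terms of $\mu$ and the size of $N$.

\appendix

\section{Proofs of Section~\ref{sec:background}}\label{app:resolvent}

\begin{proof}[Proof of Lemma~\ref{lem:resolvent}]
(a) The bound on $R_\mu$ follows from \eqref{eq:hypo} and the contractivity of
the semigroup. Suppose that $u\in L^2(\hp)$ solves $\cL_\mu u=u$ in
distributions. Then $u$ is smooth by hypoellipticity. Let $\eta_k=\eta(\cdot/k)$
be standard cutoffs on $\R^{2d}$. The antisymmetric part of $\cL_\mu$ is a vector
field of linear growth, so integration by parts gives
\[
\|\eta_ku\|^2=\langle\eta_k^2u,\cL_\mu u\rangle
\lesssim\int_{|(q,p)|\ge k}u^2\,\dd\hp\longrightarrow0 .
\]
Hence $u=0$. Given $h$ as in the statement, apply this to the difference between
$h$ and the image of $h-\cL_\mu h$ under the resolvent of the generator at $1$.
It follows that $h$ is in the domain of the generator.

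The formal adjoint of $\cL_\mu$ is $\cL_0^*-\mu\cA=P\cL_{-\mu}P$. By what we
have just shown, the adjoint of the generator is a restriction of the generator
$P\cL_{-\mu}P$. Both generate contraction semigroups, so they coincide, and
$R_\mu^*=PR_{-\mu}P$.

(b) The drift of \eqref{eq:sde} is Lipschitz and the noise is additive. Hence
$|\nabla e^{t\cL_0}g|\le e^{K't}e^{t\cL_0}|\nabla g|$ for some $K'$, and so
$\|\nabla e^{t\cL_0}g\|_{L^4}\le e^{K't}\|g\|_{1,4}$. Interpolate with
\eqref{eq:hypo} for $t\ge1$. For $s>2$ close enough to $2$, there is
$\lambda_1>0$ such that
$\|\nabla e^{t\cL_0}g\|_{L^s}\lesssim e^{-\lambda_1t}\|g\|_{1,4}$ for all
$t\ge0$. Therefore $\|\nabla R_0g\|_{L^s}\lesssim\|g\|_{1,4}$. The coefficients
of $\cA$ have moments of all orders, and H\"older's inequality gives the claim.

(c) By (a) and (b), $\chi$ is in the domain of every $\cL_\mu$, with
$-\cL_\mu\chi=f-\pi(f)-\mu\cA\chi$. Thus $\hp(\cA\chi)=0$ and
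$R_\mu f=\chi+\mu R_\mu\cA\chi$. Using this identity twice, together with
$R_\mu^*f=PR_{-\mu}f$, we find
\[
\sigma_f^2(\mu)-\sigma_f^2(0)=\mu\langle PR_{-\mu}f,\cA\chi\rangle
=\mu\langle P\chi,\cA\chi\rangle-\mu^2\langle P\cA\chi,R_\mu\cA\chi\rangle .
\]
The relation $R_\mu^*=PR_{-\mu}P$ shows that the left side and the last term are
even in $\mu$. The linear term therefore vanishes.
\end{proof}

\section{Asymptotic Variance of Oscillatory Observables}\label{app:oscillatory}

We evaluate \eqref{eq:difference} by solving the two Poisson equations
approximately, with an expansion of WKB type. Fix a phase $\varphi$ on $O$ and
put $\beta=n\cdot\Gamma n/r>0$. All estimates are uniform in $|\mu|\le\mu_0$ and
$0<\eps\le1$.

\subsection{Approximate solutions of the Poisson equation}

A \emph{symbol} is a polynomial $G$ in $(\eps,\mu,s,p)$ whose coefficients are
functions of $q$ in $C_c^\infty(O;\mathbb C)$. Define
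\[
\cI[G](q,p)=\int_0^\infty e^{\Theta}G\,\dd s,\qquad
\Theta=\frac{i\varphi}{\eps}+is\,p\cdot n-\frac{\eps\beta s^3}{3}.
\]
Since $\cL_\mu\varphi=r\,p\cdot n$ and $\nabla_p\Theta=isn$, the product rule
gives
\[
\cL_\mu(e^\Theta G)=\eps^{-1}r\,(\partial_se^\Theta)\,G+e^\Theta\cK_\mu G,
\]
where
\[
\cK_\mu G=\cL_\mu G+is\big(\cL_\mu(p\cdot n)\,G+2n\cdot\Gamma\nabla_pG\big)
-\tfrac13\eps s^3(\cL_\mu\beta)\,G .
\]
Integrating by parts in $s$,
\begin{equation}\label{eq:calculus}
-\cL_\mu\cI[G]=\eps^{-1}re^{i\varphi/\eps}G|_{s=0}
+\cI\big[\eps^{-1}r\,\partial_sG-\cK_\mu G\big].
\end{equation}
Similarly, since $\cA\varphi=0$,
\[
\cA\,\cI[G]=\cI[\cK'G],\qquad
\cK'G=\cA G+is\,\cA(p\cdot n)\,G-\tfrac13\eps s^3(\cA\beta)\,G .
\]
Let $\cV G=\eps r^{-1}\int_0^sG\,\dd s'$. Give a monomial containing
$\eps^as^l$ the \emph{weight} $a-l/3$. The operators $\cK_\mu$ and $\cK'$ lower
weights by at most $1/3$, while $\cV$ raises them by $2/3$. If all monomials of
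$G$ have weight at least $w$, the substitution $s\to\eps^{-1/3}s$ shows that
\begin{equation}\label{eq:weights}
\|\cI[G]\|\lesssim\eps^{w-1/3},\qquad\|\cI[G]\|_{1,4}\lesssim\eps^{w-4/3}.
\end{equation}

Let $\phi,\phi_1\in C_c^\infty(O)$ be real, put $\phi_\eps=\phi+\eps\phi_1$, and
consider $f_\eps=r\phi_\eps\cos(\varphi/\eps)$. Define the symbols
\[
X=\sum_{k=0}^{20}(\cV\cK_0)^k\eps\phi_\eps,\qquad Y=\cK'X,\qquad
Z=\sum_{k=0}^{20}(\cV\cK_\mu)^k\cV Y .
\]
Their weights are at least $1$, $2/3$ and $4/3$. In \eqref{eq:calculus} the sums
telescope:
\begin{align*}
-\cL_0\cI[X]&=r\phi_\eps e^{i\varphi/\eps}-\cI\big[\cK_0(\cV\cK_0)^{20}\eps\phi_\eps\big],\\
-\cL_\mu\cI[Z]&=\cI[Y]-\cI\big[\cK_\mu(\cV\cK_\mu)^{20}\cV Y\big].
\end{align*}
The two remainder symbols have weight at least $22/3$. By \eqref{eq:weights},
both remainders are $O(\eps^6)$ in the norm $\|\cdot\|_{1,4}$. Let
$\chi=R_0f_\eps$. Lemma~\ref{lem:resolvent}(a),(b) gives, in $L^2(\hp)$,
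\[
\cA\chi=\re\cI[Y]+O(\eps^6),\qquad
R_\mu\cA\chi=\re\cI[Z]+\text{const}+O(\eps^6).
\]
The norms of $\cI[Y]$ and $\cI[Z]$ are bounded, and $\hp(\cA\chi)=0$. Therefore
\begin{equation}\label{eq:pairing}
\langle P\cA\chi,R_\mu\cA\chi\rangle
=\tfrac12\re\int\overline{P\cI[Y]}\,\cI[Z]\,\dd\hp
+\tfrac12\re\int P\cI[Y]\,\cI[Z]\,\dd\hp+O(\eps^6).
\end{equation}

After integration in $p$, the second integral has the form
$\int e^{2i\varphi/\eps}a_\eps(q)\,\dd q$. Here $a_\eps$ is supported in a fixed
compact subset of $O$, and its derivatives of order $k$ are $O(\eps^{-k/3})$.
Since $\nabla\varphi\ne0$, each integration by parts gains a factor
$\eps^{2/3}$. So this integral is $O(\eps^6)$.

Write $G^\sharp(s,q,p)=\overline{G(s,q,-p)}$. The first integral in
\eqref{eq:pairing} equals
\[
\int_{\R_+^2}\Big(\int e^{i(s+s')p\cdot n-\eps\beta(s^3+s'^3)/3}\,
Y^\sharp(s)Z(s')\,\dd\hp\Big)\dd s\,\dd s' .
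\]
The Gaussian integral in $p$ produces a polynomial times $e^{-(s+s')^2/2}$, so
we may expand in $\eps$ under the integral. Suppose that, as a polynomial in
$\eps$, $Y=\eps^jG+O(\eps^{j+1})$, where $j\in\{1,2\}$ and $G$ does not depend
on $\eps$. Then $Z=\eps^j\cV G+O(\eps^{j+2})$. With \eqref{eq:difference} we
conclude that
\begin{equation}\label{eq:master}
\sigma_{f_\eps}^2(\mu)-\sigma_{f_\eps}^2(0)
=-\tfrac12\mu^2\eps^{2j+1}\big(\re\cB(G)+O(\eps)\big),
\end{equation}
where
\[
\cB(G)=\int_{\R_+^3}\Big(\int r^{-1}e^{i(s+s'+s'')p\cdot n}\,G^\sharp(s)G(s')\,
\dd\hp\Big)\dd s\,\dd s'\dd s'' .
\]

\subsection{Evaluation of the leading terms}

Let $G=g+ih\,p\cdot u$, where $g,h$ are real functions of $(s,q)$ and
$u(q)\perp n(q)$ is a real vector field. Then $G^\sharp=G$, and given $q$ the
variables $p\cdot u$ and $p\cdot n$ are independent. Hence
\begin{equation}\label{eq:BQ}
\cB(G)=\int\frac{Q(g)-|u|^2Q(h)}{r}\,\dd\pi,\qquad
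Q(g)=\int_{\R_+^3}g(s)g(s')e^{-(s+s'+s'')^2/2}\,\dd s\,\dd s'\dd s''.
\end{equation}
The bilinear form associated with $Q$ takes the value $\nu_{k+l+2}$ on the pair
$(s^k/k!,\,s^l/l!)$, where $\nu_k=\frac1{k!}\int_0^\infty s^ke^{-s^2/2}\dd s$.
We need the values
\[
\nu_2=\frac\kappa2,\quad\nu_3=\frac13,\quad\nu_4=\frac\kappa8,\quad
\nu_5=\frac1{15},\quad\nu_6=\frac\kappa{48},\quad\nu_8=\frac\kappa{384}.
\]

\begin{proof}[Proof of Proposition~\ref{prop:first}]
Take $\phi_1=0$. Differentiating $b\cdot\nabla\varphi=0$ gives
$(b\cdot\nabla)\nabla\varphi=-HJ_1\nabla\varphi$. Therefore
\[
\cA(p\cdot n)=p\cdot\big(J_2n+(b\cdot\nabla)n\big)=p\cdot v .
\]
Since $X=\eps\phi+O(\eps^2)$, we have $j=1$ and
$G=b\cdot\nabla\phi+is\phi\,p\cdot v$. By \eqref{eq:BQ},
\[
\cB(G)=\int r^{-1}\big(\nu_2(b\cdot\nabla\phi)^2-\nu_4\phi^2|v|^2\big)\,\dd\pi,
\]
and \eqref{eq:master} gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
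As $N\equiv0$, we may assume \eqref{eq:rotation}. The matrix
$\Lambda=[J,\Gamma]$ is symmetric, traceless and nonzero, so $d\ge2$. Take
$\varphi=|q|$ on $O=\R^d\setminus\{0\}$, so that $r=1$, $n=q/|q|$ and
$\beta=n\cdot\Gamma n$. Let
\[
\phi=\eta(|q|)\,e^{V/2},\qquad\phi_1=c\beta\phi,\qquad c=-\frac2{5\kappa},
\]
with $0\ne\eta\in C_c^\infty(0,\infty)$. Then
\[
X=\eps\phi+\eps^2\Big(c\beta\phi+s\,p\cdot\nabla\phi
+\tfrac i2s^2\phi\,\cL_0(p\cdot n)\Big)+O(\eps^3).
\]
The functions $\phi$, $p\cdot n$, $p\cdot\nabla\phi$ and
$\cL_0(p\cdot n)+p\cdot\Gamma n$ are invariant under the simultaneous rotation
of $q$ and $p$ by $e^{\theta J}$, so $\cA$ annihilates them. Moreover,
$\cA(p\cdot\Gamma n)=p\cdot\Lambda n$ and $\cA\beta=\ell:=n\cdot\Lambda n$.
Hence $j=2$ and, with $u=\Lambda n-\ell n$,
\[
G=\phi\,\ell\,\Big(c-\frac{s^3}3-\frac{is^2}2\,p\cdot n\Big)
-\frac{is^2}2\,\phi\,p\cdot u .
\]
In the definition of $\cB$, multiplying the exponential by $i\,p\cdot n$ is the
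same as differentiating it in $s$ or in $s'$. An integration by parts therefore
replaces the term $-\frac i2s^2\,p\cdot n$ by $s$, and the boundary terms
vanish. Now \eqref{eq:BQ} gives
\[
\cB(G)=\int\phi^2\Big(Q\big(c+s-\tfrac13s^3\big)\,\ell^2
-\frac\kappa{48}|u|^2\Big)\dd\pi ,
\]
where
\[
Q\big(c+s-\tfrac13s^3\big)=c^2\nu_2+2c(\nu_3-2\nu_5)+\nu_4-4\nu_6+4\nu_8
=\frac{5\kappa}{96}-\frac2{25\kappa}<\frac\kappa{48}.
\]
The last inequality is equivalent to $\kappa^2<64/25$, which is true.

The measure $\phi^2\dd\pi$ is a multiple of $\eta(|q|)^2\dd q$, so under it $n$
is uniformly distributed on the unit sphere. As $\Lambda$ is traceless, the
spherical averages of $\ell^2$ and $|u|^2$ are
\[
\frac{2\Tr\Lambda^2}{d(d+2)}\qquad\text{and}\qquad\frac{\Tr\Lambda^2}{d+2}.
\]
The first is positive, and it is at most the second because $d\ge2$. Thus
$\cB(G)<0$, and \eqref{eq:master} completes the proof.
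\end{proof}

\end{document}
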